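\documentclass[12pt]{article}
\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheoremstyle{statement}{\topsep}{\topsep}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{comment}{\topsep}{\topsep}{}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{comment}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\inv}{^{-1}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}

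\title{Invariant Borel sets and a short proof of stabilizer rigidity for infinite permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jahel and Joseph proved that if a proper closed subgroup $G$ of $\Sym(\Omega)$ is primitive and has no algebraicity, then its dissociated probability measure preserving actions are essentially free or essentially transitive. Their theorem covers all ergodic actions when $G$ is oligomorphic and weakly eliminates imaginaries. We give a short proof of both statements, with no infinitary logic and no transfinite induction. The main point is that an ergodic action has a conull orbit as soon as, for each finite $A\subseteq\Omega$, the Borel sets exactly invariant under the pointwise stabilizer of $A$ form an atomic $\sigma$-algebra. The dissociation needed in the oligomorphic case is also proved directly, without classifying unitary representations.
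\end{abstract}

\noindent\textbf{MSC:} Primary: 37A15, 22F50. Secondary: 03E15, 20B27, 60G09.\\
\textbf{Keywords:} Measure-preserving actions, stabilizer rigidity, oligomorphic groups, dissociation.

\tableofcontents

\section{Introduction}

A basic question about a group of measure-preserving transformations is how large the stabilizer of a typical point can be. By a \defin{p.m.p.\ action} $G\actson(X,\mu)$ of a Polish group we mean a Borel action on a standard Borel space, together with an invariant Borel probability measure. Two extreme behaviors can occur. The action is \defin{essentially free} if $\Stab(x)\coloneqq\{g\in G\colon gx=x\}$ is trivial for almost every $x$, and \defin{essentially transitive} if it has a conull orbit. Stuck and Zimmer \cite{SZ} showed that ergodic actions of center-free simple Lie groups of higher rank exhibit no other behavior.

Jahel and Joseph \cite{JJ} found the same dichotomy far from the locally compact setting. Let $\Omega$ be a countably infinite set and let $G$ be a subgroup of $\Sym(\Omega)$, closed for pointwise convergence. Write $G_A$ for the pointwise stabilizer of a finite set $A\subseteq\Omega$. The group $G$
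\begin{itemize}
\item is \defin{oligomorphic} if it has finitely many orbits on each $\Omega^n$;
\item has \defin{no algebraicity} if no $G_A$ fixes a point outside $A$;
\item \defin{weakly eliminates imaginaries} if each of its open subgroups contains some $G_A$ with finite index;
\item is \defin{primitive} if it preserves no equivalence relation on $\Omega$ except equality and $\Omega\times\Omega$.
\end{itemize}

\begin{theorem}[{\cite[Thm.~1.1]{JJ}}]\label{thm.oligo}
Suppose that the closed subgroup $G\lneq\Sym(\Omega)$ is transitive and oligomorphic, has no algebraicity and weakly eliminates imaginaries. Then every ergodic p.m.p.\ action of $G$ is essentially free or essentially transitive.
\end{theorem}

This comes from a more general and more precise statement. For a p.m.p.\ action $G\actson(X,\mu)$, let $\FF_A$ consist of the measurable sets $Y$ with $\mu(gY\triangle Y)=0$ for all $g\in G_A$. The action is \defin{ergodic} if $\FF_\emptyset$ is trivial, and \defin{dissociated} if $\FF_A$ and $\FF_B$ are independent whenever $A\cap B=\emptyset$. The case $A=B=\emptyset$ shows that dissociated actions are ergodic.

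\begin{theorem}[{\cite[Thms.~1.4 and 1.5]{JJ}}]\label{thm.main}
Suppose that the closed subgroup $G\lneq\Sym(\Omega)$ is transitive and primitive and has no algebraicity. Every dissociated p.m.p.\ action $G\actson(X,\mu)$ satisfies one of the following.
\begin{itemize}
\item Almost every $\Stab(x)$ fixes a point of $\Omega$, and the action is essentially free.
\item Almost every $\Stab(x)$ fixes no point of $\Omega$, and the action is essentially transitive.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a short, complete proof of these two theorems. As in \cite{JJ}, essential transitivity is obtained without assuming that $G$ is proper or primitive (Theorem \ref{thm.nofix}). The formulation in \cite{JJ} for invariant random expansions is the case of Theorem \ref{thm.main} in which $X$ is a space of structures.

The difficult half of Theorem \ref{thm.main} is the second one. In \cite{JJ}, the action is first embedded into a space of countable structures. Types in countable fragments of $\mathcal{L}_{\omega_1,\omega}$ are shown to have atomic laws. A transfinite sequence of fragments is then built and shown to stabilize, following the Morley--Scott analysis of Ackerman, Freer, Kruckman and Patel \cite{AFKP}. This produces the extension property needed for a back-and-forth. We know of no other proof; the theorem is recorded again in the compendium of \cite{BJJ}.

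We work instead on $X$ itself, with the $\sigma$-algebras
\[\II_A\coloneqq\{Y\subseteq X\text{ Borel}\colon gY=Y\text{ for all }g\in G_A\}.\]
Here invariance is exact, and not modulo null sets. The following criterion replaces all of the model theory.

\begin{theorem}[see Theorem \ref{thm.criterion}]\label{thmintro.criterion}
An ergodic p.m.p.\ action of a closed subgroup $G\leq\Sym(\Omega)$ is essentially transitive if $\II_A$ is atomic for every finite $A\subseteq\Omega$.
\end{theorem}

An atom of $\II_A$ cannot be split further, so there is nothing to stabilize. The extension property reduces to the remark that the $G_A$-saturation of an atom of $\II_B$ belongs to $\II_A$. The first half of Theorem \ref{thm.main} also becomes shorter: it follows from the independence of two disjoint events.

\begin{remark}
Several ideas are taken from \cite{JJ}: the division into cases according to fixed points, the use of independence and Neumann's lemma to produce atoms, the use of back-and-forth, and the separation of two points by a finite set. Lemmas \ref{lem.generation}, \ref{lem.separate} and \ref{lem.orbits} are versions of Lemma~3.6 with Corollary~3.7, of Corollary~3.9, and of Lemma~4.4 of that paper, and are proved here from scratch. The counting in Lemma \ref{lem.orbits} goes back to \cite[Thm.~4.1]{AFP}. Theorem \ref{thmintro.criterion} is a logic-free counterpart of \cite[\S4]{AFKP} and \cite[Thm.~4.8]{JJ}.
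\end{remark}

\begin{remark}
To deduce Theorem \ref{thm.oligo}, the paper \cite{JJ} quotes a theorem of Jahel and Tsankov \cite{JT}, which rests on Tsankov's classification of unitary representations \cite{Ts12}. Section \ref{sec.diss} proves the required case directly. That section is not used for Theorem \ref{thm.main}.
\end{remark}

\begin{convention}
Throughout, $G$ is a closed subgroup of $\Sym(\Omega)$, and $A,B,C,D,E,Z$ are finite subsets of $\Omega$. Measurable means $\mu$-measurable. If $G$ has no algebraicity, all orbits of $G_A$ outside $A$ are infinite: for a finite such orbit $O$ and $b\in O$, the group $G_{A\cup(O\setminus\{b\})}$ would fix $b$. Besides basic measure theory, Baire category and Hilbert space theory, we use three textbook facts.
\begin{itemize}
\item \emph{Neumann's lemma} \cite[Cor.~4.2.2]{Hodges}. If a group acts on a set with all orbits infinite, then any finite subset can be moved off any other.
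\item \emph{Lusin's theorem} \cite[Thm.~21.10]{Kechris}. Analytic sets are measurable.
\item \emph{The Montgomery--Novikov theorem} \cite[Thm.~16.1]{Kechris}. If $V$ is Polish and $W\subseteq X\times V$ is Borel, then $\{x\colon W_x\text{ is comeager in }V\}$ is Borel.
\end{itemize}
\end{convention}

\section{Dissociation for oligomorphic groups}\label{sec.diss}

We first show that the hypotheses of Theorem \ref{thm.oligo} imply those of Theorem \ref{thm.main}.

\begin{lemma}\label{lem.generation}
Assume that $G$ has no algebraicity and weakly eliminates imaginaries. If $C\cap D=\emptyset$, then $G_C$ and $G_D$ generate $G$. If $G$ is moreover transitive, it is primitive.
\end{lemma}

\begin{proof}
The group $V=\langle G_C,G_D\rangle$ is open, so it contains some $G_E$ with finite index. A point of $E$ has a finite orbit under $V$, hence under $G_C$ and $G_D$, so it lies in $C\cap D$. Thus $E=\emptyset$ and $V=G$.

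If a class of an invariant equivalence relation contains two points $a\neq b$, then it is preserved by $G_{\{a\}}$ and $G_{\{b\}}$, hence by $G$. When $G$ is transitive, this class is $\Omega$.
\end{proof}

The next theorem is contained in \cite[Thm.~3.4]{JT}. The proof below starts from a fact exploited in \cite{Ts12} and \cite{BIT}, namely that certain matrix coefficients take finitely many values. Weak limits are used in a similar spirit in \cite{CH}. Other routes to independence results of this kind appear in \cite{BJJ} and \cite{Ts24}.

\begin{theorem}\label{thm.diss}
If $G$ is oligomorphic, has no algebraicity and weakly eliminates imaginaries, then its ergodic p.m.p.\ actions are dissociated.
\end{theorem}

\begin{proof}
Let $Y\in\FF_A$ and $Y'\in\FF_B$, with $A\cap B=\emptyset$. The group $G$ acts by isometries on the real Hilbert space $L^2(X,\mu)$, and $G_A$ fixes $\xi=\mathbf{1}_Y$. If $\bar a$ enumerates $A$, then $\langle g\xi,h\xi\rangle$ depends only on the $G$-orbit of $(g\bar a,h\bar a)$. So these inner products form a finite set $S$.

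Neumann's lemma for $G_B\actson\Omega\setminus B$ gives $g_0,g_1,\ldots\in G_B$ such that the sets $g_nA$ are pairwise disjoint. After passing to a subsequence, $g_n\xi$ converges weakly to some $\zeta$. For every $g\in G$,
\[\langle g\zeta,\zeta\rangle=\lim_m\lim_n\langle gg_n\xi,g_m\xi\rangle\in S.\]
Hence $\|g\zeta-\zeta\|$ takes finitely many values, and there is $\delta>0$ such that $\|g\zeta-\zeta\|<\delta$ implies $g\zeta=\zeta$.

Closed subspaces are weakly closed. So for every $m$ there is $m'>m$ such that some linear combination $\zeta'$ of the vectors $g_n\xi$, $m\leq n<m'$, satisfies $\|\zeta-\zeta'\|<\delta/2$. Put $C=\bigcup_{m\leq n<m'}g_nA$. Then $G_C$ fixes $\zeta'$, so it moves $\zeta$ by less than $\delta$, so it fixes $\zeta$. Repeating this with $m'$ in place of $m$, we get $D$ disjoint from $C$ such that $G_D$ fixes $\zeta$. By Lemma \ref{lem.generation} and ergodicity, $\zeta$ is constant. Its value is $\lim_n\langle g_n\xi,1\rangle=\mu(Y)$. Finally, since $g_n\in G_B$,
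\[\mu(Y\cap Y')=\lim_n\mu(g_nY\cap Y')=\langle\zeta,\mathbf{1}_{Y'}\rangle=\mu(Y)\mu(Y').\qedhere\]
\end{proof}

\section{Preliminaries}

\subsection{Invariant Borel sets}\label{sec.local}

Fix a p.m.p.\ action $G\actson(X,\mu)$. Note that $\II_A\subseteq\FF_A$, that $g\II_A=\II_{gA}$, and that $\II_A\subseteq\II_B$ when $A\subseteq B$. Call a set \defin{local} if it belongs to some $\II_A$. The local sets form a Boolean algebra. For $Y\in\II_A$, the translate $gY$ depends only on the restriction of $g$ to $A$. Therefore \emph{a local set $Y$ has countably many translates, and each saturation $G_BY$ is Borel and belongs to $\II_B$.}

The following standard use of Vaught transforms underlies the universality theorems of \cite[\S\S2.6--2.7]{BK}.

\begin{lemma}\label{lem.local}
Some countable family of local sets separates the points of $X$.
\end{lemma}

\begin{proof}
Let $\UU$ be a countable algebra of Borel sets separating points. The cosets $V=hG_A$ form a countable basis of $G$. For such a coset and $U\in\UU$, let
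\[U^{*V}=\{x\in X\colon gx\in U\text{ for comeager many }g\in V\}.\]
This set is Borel by the Montgomery--Novikov theorem. It is $G_A$-invariant, since $G_A$ acts on $V$ on the right by homeomorphisms. If $x\neq y$, the Borel sets $\{g\colon gx\in U,\ gy\notin U\}$, for $U\in\UU$, cover $G$. By Baire's theorem, one of them is comeager in some $V$. Then $U^{*V}$ contains $x$ and not $y$.
\end{proof}

An \defin{atom} of $\II_A$ is a non-null $P\in\II_A$ such that, for every $Y\in\II_A$, one of $P\cap Y$ and $P\setminus Y$ is null. We call $\II_A$ \defin{atomic} if $X$ has a countable partition into atoms of $\II_A$. Like any probability space, $(X,\II_A,\mu)$ splits into countably many atoms and a \defin{diffuse part} $R_A\in\II_A$, which for each $\varepsilon>0$ has a finite partition into members of $\II_A$ of measure at most $\varepsilon$. If $R_A$ is null, we can add it to one of the atoms, and $\II_A$ is atomic.

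Finally, for $a,b\in\Omega$, the set $\{x\colon b\in\Stab(x)a\}$ is the projection of the Borel set $\{(x,g)\colon gx=x,\ ga=b\}$, so it is measurable by Lusin's theorem. The events about orbits of $\Stab(x)$ that appear below are countable Boolean combinations of these sets.

\subsection{Primitive groups with no algebraicity}

\begin{lemma}\label{lem.separate}
Assume that $G\neq\Sym(\Omega)$ is primitive and has no algebraicity. For all $a\neq b$ in $\Omega$, there is a finite $Z\subseteq\Omega\setminus\{a,b\}$ such that $b\notin G_Za$.
\end{lemma}

\begin{proof}
Write $a\sim b$ if $b\in G_Za$ for every finite $Z\subseteq\Omega\setminus\{a,b\}$. This relation is reflexive, symmetric and $G$-invariant. To check transitivity, let $a\sim b\sim c$ be distinct and let $Z$ avoid $a$ and $c$. The $G_{\{a,c\}}$-orbit of $b$ is infinite, so it contains some $b'\notin Z$. By invariance $a\sim b'\sim c$, so $a,b',c$ lie in one $G_Z$-orbit. Thus $a\sim c$.

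If $\sim$ were $\Omega\times\Omega$, each $G_Z$ would be transitive on $\Omega\setminus Z$. Then $G$ would be $n$-transitive for all $n$, hence dense in $\Sym(\Omega)$, which is impossible for a proper closed subgroup. By primitivity, $\sim$ is equality.
\end{proof}

\section{Essentially transitive actions}

\subsection{Atoms and back-and-forth}

\begin{theorem}\label{thm.criterion}
Let $G\actson(X,\mu)$ be an ergodic p.m.p.\ action. If every $\II_A$ is atomic, then the action is essentially transitive.
\end{theorem}

\begin{proof}
For each $A$, choose a countable partition $\PP_A$ of $X$ into atoms of $\II_A$. By ergodicity we can take $\PP_\emptyset=\{X\}$. Let $\BB$ be the smallest Boolean algebra that contains these atoms and the family from Lemma \ref{lem.local}, and is closed under the operations $Y\mapsto gY$ and $Y\mapsto G_BY$ for all $g$ and $B$. By Section \ref{sec.local}, $\BB$ is countable and consists of local sets. Remove all null members of $\BB$ from $X$. What remains is a $G$-invariant conull Borel set $X_0$, and we show that it is a single orbit.

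For $x,y\in X_0$, write $x\equiv_Ay$ if $x$ and $y$ belong to the same members of $\BB\cap\II_A$. Clearly $x\equiv_Ay$ if and only if $gx\equiv_{gA}gy$, and $kx\equiv_Ax$ for $k\in G_A$. We need two more properties.
\begin{enumerate}[label=(\roman*)]
\item\label{item.atom} \emph{If $x,y\in X_0$ lie in the same $P\in\PP_A$, then $x\equiv_Ay$.} Otherwise some $Y\in\BB\cap\II_A$ separates them. Then $P\cap Y$ and $P\setminus Y$ are members of $\BB$ that meet $X_0$, so neither is null, although $P$ is an atom.
\item\label{item.ext} \emph{If $x\equiv_Ay$, then for every $B$ there is $k\in G_A$ with $kx\equiv_By$.} Indeed, let $P\in\PP_B$ contain $y$. The set $G_AP\in\BB\cap\II_A$ contains $y$, hence $x$. So $kx\in P$ for some $k\in G_A$, and \ref{item.atom} applies.
\end{enumerate}

Fix $x,y\in X_0$. Call $(g,A)$ a \emph{match} if $x\equiv_Ag\inv y$, or equivalently $gx\equiv_{gA}y$. By \ref{item.atom}, $(1,\emptyset)$ is a match. Given a match $(g,A)$ and $\omega\in\Omega$, property \ref{item.ext} allows two moves.
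\begin{itemize}
\item \emph{Forth.} Let $B=A\cup\{\omega\}$ and choose $k\in G_A$ with $kg\inv y\equiv_Bx$. Then $(gk\inv,B)$ is a match.
\item \emph{Back.} Let $B=gA\cup\{\omega\}$ and choose $k\in G_{gA}$ with $kgx\equiv_By$. Then $(kg,(kg)\inv B)$ is a match.
\end{itemize}
In both cases the new set contains $A$, and the new group element agrees with $g$ on $A$. Alternating the two moves along an enumeration of $\Omega$, we obtain matches $(g_n,A_n)$ such that both $A_n$ and $g_nA_n$ increase to $\Omega$. The restrictions $g_n|_{A_n}$ glue to a permutation $g=\lim_ng_n$, which lies in $G$ because $G$ is closed. Since $g\inv g_n\in G_{A_n}$,
\[x\equiv_{A_n}g_n\inv y\equiv_{A_n}g\inv y\qquad\text{for all }n.\]
Every member of $\BB$ lies in some $\II_{A_n}$, and $\BB$ separates points. Hence $gx=y$.
\end{proof}

\subsection{Stabilizers without fixed point}

\begin{lemma}\label{lem.orbits}
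Assume that $G$ has no algebraicity and let $G\actson(X,\mu)$ be a p.m.p.\ action. For almost every $x$, all finite orbits of $\Stab(x)$ on $\Omega$ are singletons.
\end{lemma}

\begin{proof}
Fix $a\in\Omega$ and $n\geq1$. Let $Y_b$ be the set of $x$ such that the orbit $\Stab(x)a$ contains $b$ and has at most $n$ elements. Each $x$ lies in at most $n$ of these sets, so $\sum_b\mu(Y_b)\leq n$. For $g\in G_{\{a\}}$ we have $gY_b=Y_{gb}$. If $b\neq a$, the term $\mu(Y_b)$ thus occurs infinitely often in the sum, and must vanish.
\end{proof}

\begin{theorem}\label{thm.nofix}
Assume that $G$ has no algebraicity and let $G\actson(X,\mu)$ be dissociated. If almost every $\Stab(x)$ fixes no point of $\Omega$, then the action is essentially transitive.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.criterion}, it suffices to show that each diffuse part $R_A$ is null. By Lemma \ref{lem.orbits}, almost every $\Stab(x)$ has only infinite orbits. By Neumann's lemma, almost every $x$ is then fixed by an element of one of the countably many cosets $gG_A$ with $gA\cap A=\emptyset$. Fix such a coset, and let $N$ be the set of $x\in R_A$ fixed by one of its elements. It remains to see that $N$ is null.

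Partition $R_A$ into finitely many sets $Y_i\in\II_A$ of measure at most $\varepsilon$. If $x\in Y_i$ is fixed by $h\in gG_A$, then $x\in hY_i=gY_i$. So $N\subseteq\bigcup_i(Y_i\cap gY_i)$. As $Y_i\in\FF_A$ and $gY_i\in\FF_{gA}$ are independent, this union has measure $\sum_i\mu(Y_i)^2\leq\varepsilon$. Since $\varepsilon>0$ is arbitrary, $N$ is null.
\end{proof}

\section{The proof of the rigidity theorems}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $X_Z=\{x\in X\colon\Stab(x)\leq G_Z\}$. We have $gX_Z=X_{gZ}$, so $X_Z\in\FF_Z$, and by transitivity $p=\mu(X_{\{a\}})$ does not depend on $a\in\Omega$. If $p=0$, almost every stabilizer fixes no point, and Theorem \ref{thm.nofix} gives the second alternative.

Suppose that $p>0$. Since $X_{Z\cup\{z\}}=X_Z\cap X_{\{z\}}$, dissociation and induction give $\mu(X_Z)=p^{|Z|}>0$ for every $Z$. Let $a\neq b$ and take $Z$ from Lemma \ref{lem.separate}. The set
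\[W=\{x\in X\colon b\in\Stab(x)a\}\]
belongs to $\FF_{\{a,b\}}$, so it is independent of $X_Z$. It is also disjoint from $X_Z$, because $b\notin G_Za$. Hence $\mu(W)=0$. As there are countably many pairs $(a,b)$, almost every stabilizer fixes all of $\Omega$. This is the first alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.oligo}]
The group is primitive by Lemma \ref{lem.generation} and the action is dissociated by Theorem \ref{thm.diss}, so Theorem \ref{thm.main} applies.
\end{proof}

\section{Further remarks}

\paragraph{On the converse of the criterion.} The condition in Theorem \ref{thm.criterion} is also necessary. A conull orbit is a countable union of $G_A$-orbits. Each of these is Borel \cite[Thm.~15.14]{Kechris}, and is therefore either null or an atom of $\II_A$.

\paragraph{On exact invariance.} One cannot run the argument with $\FF_A$ in place of $\II_A$. Let $G=\Sym(\mathbb{N})$, take independent variables $u_a$ uniform on $[1/3,2/3]$, and then join each pair $a\neq b$ independently with probability $u_au_b$. The resulting random graph is dissociated and almost surely isomorphic to the Rado graph, so every $\II_A$ is atomic. However, the asymptotic density of the neighbors of $a$ is $\FF_{\{a\}}$-measurable and almost surely equal to $u_a/2$, whose law has no atoms. Exact invariance is needed in the proof of Theorem \ref{thm.nofix}, where the element $h$ depends on $x$.

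\begin{thebibliography}{99}

\bibitem{AFKP} N.~Ackerman, C.~Freer, A.~Kruckman and R.~Patel, \emph{Properly ergodic structures}, arXiv:1710.09336.

\bibitem{AFP} N.~Ackerman, C.~Freer and R.~Patel, \emph{Invariant measures concentrated on countable structures}, Forum Math. Sigma 4 (2016).

\bibitem{BJJ} R.~Barritault, C.~Jahel and M.~Joseph, \emph{On dissociated infinite permutation groups}, arXiv:2504.14057.

\bibitem{BK} H.~Becker and A.~S.~Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{BIT} I.~Ben Yaacov, T.~Ibarluc\'ia and T.~Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1602.05097.

\bibitem{CH} A.~Chevalier and E.~Hrushovski, \emph{Piecewise interpretable Hilbert spaces}, preprint, 2021.

\bibitem{Hodges} W.~Hodges, \emph{Model theory}, Cambridge University Press, 1993.

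\bibitem{JJ} C.~Jahel and M.~Joseph, \emph{Stabilizers for ergodic actions and invariant random expansions of non-archimedean Polish groups}, arXiv:2307.06253.

\bibitem{JT} C.~Jahel and T.~Tsankov, \emph{Invariant measures on products and on the space of linear orders}, J. \'Ec. polytech. Math. 9 (2022); arXiv:2007.00281.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{SZ} G.~Stuck and R.~J.~Zimmer, \emph{Stabilizers for ergodic actions of higher rank semisimple groups}, Ann. of Math. (2) 139 (1994), 723--747.

\bibitem{Ts12} T.~Tsankov, \emph{Unitary representations of oligomorphic groups}, Geom. Funct. Anal. 22 (2012), 528--555.

\bibitem{Ts24} T.~Tsankov, \emph{Non-singular and probability measure-preserving actions of infinite permutation groups}, arXiv:2411.04716.

\end{thebibliography}

\end{document}
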